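# The free scalar field as a Kontsevich–Segal field theory in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $d\ge2$ we construct the free massive scalar field as a functor from $d$-dimensional bordisms with complex metrics to Hilbert spaces and trace-class operators. All metrics that are allowable in the sense of Kontsevich and Segal are included, with no condition near the boundary. The functor is holomorphic and reflection positive, satisfies the continuity axiom, and has no gluing anomaly.

## 1. Introduction

### Previous results

Kandel [K], following Segal [Seg] and Pickrell [P], quantized the free massive scalar field on Riemannian bordisms that are metric products near the boundary. He obtained a projective functor in all dimensions and a functor in even dimensions. His odd-dimensional functors are circle compactifications of even-dimensional ones.

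Gluing laws are also known for some interacting theories with real metrics. On surfaces these include $P(\phi)_2$ [P, L], perturbative scalar theory [KMW] and Liouville theory [GKRV]. On three-dimensional cylinders there is $\varphi^4_3$ [BG].

Kontsevich and Segal [KS] proposed stronger axioms. Objects are arbitrary germs of complex metrics along hypersurfaces, the state spaces form holomorphic bundles, and the amplitudes are nuclear and holomorphic in the metric. Wedeen [W] developed these axioms and studied theories that depend only on the volume form. I know of no earlier verification of them for the free scalar field, nor of a Hilbert-space-valued free field functor on arbitrary Riemannian germs when $d\ge3$. This paper provides both.

### The result

Fix $d\ge2$ and $m>0$. Manifolds need not be orientable. Call a smooth complex metric $g$ *admissible* if $\mathrm{vol}_g=(\det g)^{1/2}|dx|$ can be chosen so that
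$$\operatorname{Re}\mathrm{vol}_g>0,\qquad \operatorname{Re}\big(g^{-1}(\xi,\xi)\,\mathrm{vol}_g\big)>0\quad\text{for real }\xi\ne0.\tag{1}$$
Allowability in [KS] requires the analogous positivity for forms of every degree. Thus allowable metrics, and in particular Riemannian ones, are admissible.

An *object* $Y$ is a closed $(d-1)$-manifold $\Sigma$ with a germ of admissible metric along $\Sigma\times\{0\}\subset\Sigma\times\mathbb R$. Write $Y^*$ for its pullback by $s\mapsto-s$, $\bar Y$ for its complex conjugate, and $Y_s$ for the germ along $\Sigma\times\{s\}$ when $s$ is small.

A *bordism* $M:Y_0\to Y_1$ is a compact $d$-manifold, thickened by germs along its boundary, with an admissible metric. Its boundary germs are identified isometrically with $Y_0$ (pointing inward) and $Y_1$ (pointing outward). Bordisms are taken up to isometry preserving these identifications. Put $\partial M=Y_0^*\sqcup Y_1$, and let $M^*:Y_1^*\to Y_0^*$ be $M$ read backwards.

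A *holomorphic family* is a family of admissible metrics $g_b$ on a fixed thickened manifold, jointly smooth and holomorphic in a complex parameter $b$.

**Theorem.** There are separable Hilbert spaces $Z(Y)$ and trace-class operators $Z(M):Z(Y_0)\to Z(Y_1)$ with the following properties.

**(a) Functoriality.** $Z(M_2\circ M_1)=Z(M_2)Z(M_1)$, and $Z$ is symmetric monoidal for disjoint union and the Hilbert tensor product. For $M:Y\to Y$, the trace of $Z(M)$ is the value of $Z$ on the closed manifold obtained by gluing the ends.

**(b) Free field.** There are operators $Z(M,J)$ for sources $J\in C_c^\infty(\operatorname{int}M)$, obeying the same gluing law, with $Z(M,0)=Z(M)$. For closed $M$,
$$Z(M,J)={\det}_\zeta(\Delta_g+m^2)^{-1/2}\exp\Big(\tfrac12\int_M J\,(\Delta_g+m^2)^{-1}J\ \mathrm{vol}_g\Big).$$

**(c) Holomorphy.** $Z(Y)$ is a Hilbert space $\mathcal F_\Sigma$, with a conjugation, that does not depend on the metric germ. In holomorphic families, $Z(M)$ is holomorphic in trace norm.

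**(d) Unitarity.** $Z(\bar M)=\overline{Z(M)}$, and $Z(\bar M^*)$ is the adjoint $Z(M)^\dagger$. Suppose $Y$ is time-symmetric, that is, identified with $\bar Y^*$ by an isometry fixing $\Sigma$ pointwise. Then for $M_i:Y_i\to Y$,
$$Z(\bar M_1^*\circ M_2)=Z(M_1)^\dagger Z(M_2).$$

**(e) Continuity.** $Z(M)$ has dense range if every component of $M$ meets $Y_0$, and is injective if every component meets $Y_1$. Both maps
$$\check Z(Y):=\varinjlim_{s\uparrow0}Z(Y_s)\longrightarrow Z(Y)\longrightarrow \hat Z(Y):=\varprojlim_{s\downarrow0}Z(Y_s)$$
are injective with dense image.

Restricting to Riemannian product germs gives a functor in Kandel's sense in every dimension $d\ge2$, with the partition function of the $d$-dimensional free field. The main new content is the passage to arbitrary germs and to complex metrics.

The construction uses auxiliary data on each $\Sigma$, and we do not claim that every isometry of germs acts boundedly on $Z(Y)$. The spaces $\check Z(Y)$ and $\hat Z(Y)$ are independent of these data and natural under all isometries (Section 6).

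### The idea

The two sides of a germ determine Dirichlet-to-Neumann operators $A_-$ and $A_+$, modulo smoothing operators. The usual Fock space construction works when $A_+$ and $\bar A_-$ are close, which fails for general germs.

A formal complex canonical transformation reduces both operators to the identity. However, it can destroy the positivity of the amplitudes on finitely many low modes, and the number of these modes depends on the bordism. We therefore switch the transformation off below frequency $t$. The resulting vectors solve an evolution equation in $t$. We undo this evolution using a rapidly growing cutoff on the particle number, and let $t\to\infty$.

This step resembles Cook's method for wave operators and Glimm's truncated dressing transformations [Gl]. The Gaussian gluing calculus follows [Seg, P, K], and Section 5 adapts the parameter method of [BFK].

## 2. Boundary operators

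For each connected $\Sigma$ fix a Riemannian metric $\gamma$, unrelated to $g$. For disconnected $\Sigma$, all auxiliary choices are made componentwise. Put $H_\Sigma=L^2(\Sigma,\gamma;\mathbb C)$ and $D=(1+\Delta_\gamma)^{1/2}$.

Write $f\cdot f'=\int ff'$ for the bilinear pairing and $B^\top$ for the transpose. A bounded operator $B$ is *symmetric* if $B^\top=B$. It is *accretive* if $\operatorname{Re}B:=(B+B^\dagger)/2\ge\delta$ for some $\delta>0$.

Let $\Psi^k$ denote the classical pseudodifferential operators of order $k$ on $\Sigma$. The Fréchet algebra $\Psi^0$ is closed under holomorphic functional calculus. Its closed ideal $\Psi^{-d}$ embeds continuously in the trace class $\mathcal L^1$. Its norm closure contains the compact operators, and the principal symbol $\sigma$ identifies the quotient with $C(S^*\Sigma)$.

Let $P=\Delta_g+m^2$ and
$$Q_\lambda(u,v)=\int_M\big(g^{-1}(du,dv)+(m^2+\lambda)uv\big)\mathrm{vol}_g .$$
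By (1), for $\lambda$ within a sufficiently small fixed distance of $[0,\infty)$,
$$\operatorname{Re}Q_\lambda(u,\bar u)\ge c\big(\|u\|_{H^1}^2+|\lambda|\|u\|_{L^2}^2\big).\tag{2}$$
So the Dirichlet problem is uniquely solvable. Let $G_M$ be the Dirichlet inverse of $P$. For $f\in H_{\partial M}$, let $E_Mf$ solve $Pu=0$ with boundary value $D^{-1/2}f$. Define the normalized Dirichlet-to-Neumann operator by
$$f\cdot A_Mf'=Q_0(E_Mf,E_Mf').$$
It is symmetric. Since $E_M\bar f-\overline{E_Mf}\in H_0^1$, we have $\bar f\cdot A_Mf=Q_0(\overline{E_Mf},E_Mf)$. Hence $A_M$ is accretive, by (2) and the trace theorem.

Let $\xi,\eta$ be real covectors with $\eta\ne0$, and let $\lambda\ge0$. Assume $\lambda>0$ or $\xi\notin\mathbb R\eta$. Then the polynomial
$$\tau\mapsto\big(g^{-1}(\xi+\tau\eta,\xi+\tau\eta)+\lambda\big)\mathrm{vol}_g$$
has one root in each of the upper and lower half-planes. Indeed, by (1), no root crosses the real axis as the imaginary parts of the coefficients are scaled to zero. This verifies the hypotheses of the following three classical results.

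**(F1)** For an invertible elliptic Dirichlet problem of second order, the Dirichlet-to-Neumann map is classical pseudodifferential of order one. Its complete symbol is determined locally by the coefficients, and the operator depends continuously on them in the Fréchet topology [H, §20.1; Gr]. Thus $A_M\in\Psi^0$. In holomorphic families $A_M$ is holomorphic in operator norm by (2), and hence in $\Psi^0$ by Morera's theorem.

**(F2)** The Dirichlet problem for $P+\lambda$ is elliptic with parameter $\lambda\ge0$. Therefore, for an integer $r>d/2$, $\operatorname{tr}(P+\lambda)^{-r}$ has an asymptotic expansion in the powers $\lambda^{(d-i)/2-r}$, $i\ge0$, locally uniformly in the coefficients [See; Gr, §3.3]. Consequently
$$\zeta_M(s)=\operatorname{tr}P^{-s}=\frac{\Gamma(r)}{\Gamma(s)\Gamma(r-s)}\int_0^\infty\lambda^{r-1-s}\operatorname{tr}(P+\lambda)^{-r}d\lambda\tag{3}$$
continues meromorphically from $d/2<\operatorname{Re}s<r$ and is regular at $0$. The number
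$$L(M):=-\zeta_M'(0)=\log{\det}_\zeta P$$
is holomorphic in holomorphic families.

**(F3)** Calderón's uniqueness theorem applies to elliptic operators with smooth complex coefficients and simple characteristic roots [H, Ch. 28]. So on a connected manifold, a solution of $Pu=0$ that vanishes on a nonempty open set is zero.

### The data of a germ

Fix a continuous linear map $\varpi:\Psi^0\to\Psi^0$ which vanishes on $\Psi^{-d}$, satisfies $\varpi B-B\in\Psi^{-d}$, and commutes with transposition and conjugation. To obtain one, peel off the first $d$ homogeneous symbols with a fixed quantization map, then average over the two involutions.

For an object $Y$, take thin collars $C_-=\Sigma\times[-\epsilon,0]$ and $C_+=\Sigma\times[0,\epsilon]$. Let $A_\pm$ be the diagonal block of $A_{C_\pm}$ at $\Sigma\times\{0\}$. Define, componentwise,
$$q=\varpi\Big(\frac{A_+-A_-}2\Big),\qquad X=\varpi\operatorname{Log}\Big(\frac{A_++A_-}2\Big).$$

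By (F1), these symmetric operators are independent of the collars and are holomorphic in families. They satisfy $|\operatorname{Im}\sigma(X)|<\pi/2$. The data of $Y^*$ are $(-q,X)$, and those of $\bar Y$ are $(\bar q,\bar X)$. Define the convex set
$$\mathcal A(Y)=\{A\text{ symmetric and accretive}: A+q-e^X\in\mathcal L^1\},$$
with the trace-norm topology.

If $\partial M=Y$, then $A_M-A_-$ is smoothing, so $A_M+q-e^X\in\Psi^{-d}$. Thus $A_M\in\mathcal A(\partial M)$, and $A_M+q-e^X$ is holomorphic in trace norm in families. The same holds for $A_-\in\mathcal A(Y)$ and $A_+\in\mathcal A(Y^*)$.

## 3. Gaussian vectors

Let $\mathcal F_\Sigma$ be the symmetric Fock space over $H=H_\Sigma$. It has a number operator $N$ and a bilinear form $(u,v)=\langle\bar u,v\rangle$.

Choose a real orthonormal eigenbasis of $D$, ordered by eigenvalue, and call its elements *modes*. We view $\mathcal F_\Sigma$ as a space of power series with orthonormal basis $z^I/\sqrt{I!}$. The Bargmann transform identifies the tensor factor of the first $n$ modes with $L^2(\mathbb R^n)$. This defines operators $x_i,\partial_i$, and the bilinear form becomes $\int uv\,dx$.

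For accretive $R\in1+\mathcal L^1$, put $\det(R)^{-1/2}=\exp(-\frac12\operatorname{tr}\operatorname{Log}R)$. For symmetric accretive $A\in1+\mathcal L^1$ and $j\in H$, define
$$\Omega(A,j)(z)=\det\Big(\frac{1+A}2\Big)^{-1/2}\exp\Big(\tfrac12(\sqrt2z+j)\cdot(1+A)^{-1}(\sqrt2z+j)-\tfrac12z\cdot z\Big).$$
In dimension $n$ this is the Bargmann transform of $\pi^{-n/4}e^{-\frac12x\cdot Ax+j\cdot x}$.

We need notation for gluing. Take symmetric accretive operators with vectors, $(A^1,j^1)$ on $H_1\oplus H$ and $(A^2,j^2)$ on $H\oplus H_2$. Write the sum of their two Gaussian exponents, for $x\in H$ and $y\in H_1\oplus H_2$, as
$$-\tfrac12x\cdot Rx-x\cdot By-\tfrac12y\cdot A'y+j\cdot x+j'\cdot y,$$
and set
$$A^\#=A'-B^\top R^{-1}B,\qquad j^\#=j'-B^\top R^{-1}j.\tag{4}$$
The operator $A^\#$ is accretive, as one sees by evaluating the total sesquilinear form at $x=-R^{-1}By$. We write $\bullet$ for contraction over the common Fock factor, using the bilinear form.

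**Lemma 1.**

1. If $\operatorname{Re}A\ge\delta$ and $\|A\|,\|j\|\le1/\delta$, then $\|e^{\epsilon N}\Omega(A,j)\|\le Ce^{C\|A-1\|_1}$, where $\epsilon,C>0$ depend only on $\delta$. The map $\Omega$ is holomorphic into the domain of $N$.

2. If $V$ and $W=W^\top$ involve finitely many modes, the derivative of $\Omega$ in the direction $(V^\top A+AV+W,\,V^\top j)$ is $\big((Vx)\cdot\partial-\frac12x\cdot Wx\big)\Omega$.

3. For $f\in H$, at $s=0$ we have $\partial_s\Omega(A+sf\otimes f,j)=-\frac12\partial_s^2\Omega(A,j+sf)$.

4. $\Omega(A^1,j^1)\bullet\Omega(A^2,j^2)=\det(R/2)^{-1/2}e^{\frac12j\cdot R^{-1}j}\,\Omega(A^\#,j^\#)$.

*Proof.* The quadratic part of the exponent of $\Omega$ is $\frac12z\cdot Sz$, where $S=(1-A)(1+A)^{-1}$. The inequality
$$\|(1+A)f\|^2-\|(1-A)f\|^2\ge4\delta\|f\|^2$$
bounds $\|S\|$ away from $1$. Also $\|S\|_1\le\|A-1\|_1$, and the determinant factor has modulus at most $e^{\|S\|_1/2}$.

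For any symmetric $S$ with $\|S\|<1$,
$$\|e^{\frac12z\cdot Sz+v\cdot z}\|^2\le\det(1-S^\dagger S)^{-1/2}\exp\frac{\|v\|^2}{1-\|S\|}.$$
In finite dimensions this follows from Takagi diagonalization and one-variable Gaussian integration. The general case follows by restricting to the first $n$ variables and letting $n\to\infty$. Since $e^{\epsilon N}$ acts by $z\mapsto e^\epsilon z$, the bound in part 1 follows. Local boundedness and holomorphy of the Taylor coefficients give holomorphy.

In finite dimensions, parts 2 and 3 follow by differentiation, and part 4 by completing the square. Compressing $A-1$ and $j$ to the first $n$ modes preserves accretivity and converges in $\mathcal L^1\times H$. The identities therefore extend by part 1. ∎

## 4. One Hilbert space for all Gaussians of a germ

For accretive $R,R'$ with $R-R'\in\mathcal L^1$, put
$$\ell(R,R')=\int_0^1\operatorname{tr}\big[(R'+s(R-R'))^{-1}(R-R')\big]ds.$$
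This is a logarithm of $\det(R'^{-1}R)$.

**Proposition 2.** There are maps $\psi_Y:\mathcal A(Y)\times H_\Sigma\to\mathcal F_\Sigma$ and $\ell_Y=\ell_{Y^*}:\mathcal A(Y)+\mathcal A(Y^*)\to\mathbb C$, depending on the germ only through $(q,X)$, with these properties.

1. They commute with conjugation. On direct sums over disjoint unions, $\psi$ is multiplicative and $\ell$ is additive. The vector $\psi_Y(A,j)$ varies holomorphically when $q,X,j$ do so in norm and $A+q-e^X$ does so in trace norm. The same holds for $\ell_Y$ on sums of such families.

2. If $A^1\in\mathcal A(Y_1\sqcup Y)$ and $A^2\in\mathcal A(Y^*\sqcup Y_2)$, then in the notation (4),
$$\psi(A^1,j^1)\bullet\psi(A^2,j^2)=e^{-\frac12\ell_Y(R)+\frac12j\cdot R^{-1}j}\,\psi(A^\#,j^\#).\tag{5}$$
Moreover $\ell_Y(R)-\ell_Y(R')=\ell(R,R')$.

3. For each $A\in\mathcal A(Y)$, the vectors $\psi_Y(A,j)$, $j\in H_\Sigma$, span a dense subspace.

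*Proof.* For empty $\Sigma$ take $\psi=1$ and $\ell=0$. Otherwise we proceed in five steps.

### Step 1. Frequency cutoffs

Fix a smooth even function $\chi:\mathbb R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $t\ge1$ put
$$\alpha_t=\chi(D/t),\qquad\beta_t=\chi(D/2t).$$
Then $\alpha_t\beta_t=\alpha_t$. Both operators involve only the first $n(t)$ modes, where $n(t)=O(t^{d-1})$ counts the eigenvalues of $D$ that are at most $4t$. Define
$$q_t=\alpha_tq\alpha_t,\qquad X_t=\beta_tX\beta_t,\qquad U_t=e^{-X/2}e^{X_t/2},$$
$$A_t=U_t^\top(A+q)U_t-q_t,\qquad j_t=U_t^\top j.$$
Note that $\|U_t^{\pm1}\|\le e^{\|X\|}$.

Call $(A,j)$ *$\delta$-tame from time $\tau$* if, for all $t\ge\tau$,
$$\operatorname{Re}A_t\ge\delta,\qquad\|A_t\|,\|j_t\|\le1/\delta,\qquad\|A_t-1\|_1\le t^d/\delta.$$
We claim that every $(A,j)\in\mathcal A(Y)\times H_\Sigma$ is tame from some time.

The operator norm bounds are clear. For the trace norm, put $\tilde A=e^{-X/2}(A+q)e^{-X/2}\in1+\mathcal L^1$. Then
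$$A_t-1=e^{X_t/2}(\tilde A-1)e^{X_t/2}+(e^{X_t}-1)-q_t.$$
The last two terms are uniformly bounded and have rank at most $n(t)$, which gives the bound.

For positivity, consider the C\*-algebra of bounded continuous operator functions of $t$, modulo those tending to zero at infinity. Let $\mathfrak B$ be the C\*-subalgebra generated by the constant functions with values in $\Psi^0$ and by the classes $\alpha,\beta$ of $\alpha_t,\beta_t$.

For $B\in\Psi^0$ the commutator $[D,B]$ is bounded, so Fourier inversion gives $\|[\chi(D/t),B]\|=O(1/t)$. Thus $\alpha$ and $\beta$ are central in $\mathfrak B$. Also $1-\alpha$ annihilates the compact operators, because $\alpha_t\to1$ strongly. The class of $A_t$ is
$$\mathbf A=e^{(\beta^2-1)X/2}(A+q)e^{(\beta^2-1)X/2}-\alpha^2q.$$

In an irreducible representation $\pi$ of $\mathfrak B$, the elements $\alpha,\beta$ become scalars in $[0,1]$. If $\alpha=1$, then $\beta=1$ and $\pi(\mathbf A)=\pi(A)$.

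If $\alpha<1$, then $\pi$ kills the compact operators. It is therefore a character, given on $\Psi^0$ by evaluating $\sigma$ at a point. Since $\sigma(A)+\sigma(q)=e^{\sigma(X)}$, and $\beta<1$ forces $\alpha=0$,
$$\pi(\mathbf A)=\begin{cases}\alpha^2\sigma(A)+(1-\alpha^2)e^{\sigma(X)},&\beta=1,\\ e^{\beta^2\sigma(X)},&\beta<1.\end{cases}$$

Now $A$ is accretive, and $|\operatorname{Im}\sigma(X)|<\pi/2$ on the compact space $S^*\Sigma$. So $\operatorname{Re}\pi(\mathbf A)\ge2\delta$ in all cases, with $\delta>0$ independent of $\pi$. Hence $\operatorname{Re}\mathbf A\ge2\delta$, and $\operatorname{Re}A_t\ge\delta$ for large $t$. This proves the claim.

In operator norm, $A_t$ is locally Lipschitz in $(A,q,X)$, uniformly in $t$. Thus $\delta$ and $\tau$ can be chosen locally uniformly in the families of part 1.

### Step 2. The evolution equation

For large $t$ define
$$u_t(A,j)=e^{\frac14\operatorname{tr}X_t}\,\Omega(A_t,j_t).$$
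Put $V_t=U_t^{-1}\dot U_t$ and $W_t=V_t^\top q_t+q_tV_t-\dot q_t$. These operators are uniformly bounded and involve only the first $n(t)$ modes. They satisfy
$$\dot A_t=V_t^\top A_t+A_tV_t+W_t,\qquad \partial_tj_t=V_t^\top j_t,\qquad \operatorname{tr}V_t=\tfrac12\operatorname{tr}\dot X_t.$$
By Lemma 1(2),
$$\dot u_t=K_tu_t,\qquad K_t=(V_tx)\cdot\partial+\tfrac12\operatorname{tr}V_t-\tfrac12x\cdot W_tx.$$

The operator $K_t$ is defined for all $t\ge1$ and is independent of $(A,j)$. It is a sum of $O(n(t)^2)$ monomials of degree at most two in creation and annihilation operators, with bounded coefficients. Hence it changes the particle number by at most two, and
$$\|K_t(N+1)^{-1}\|\le Ct^{2d}.\tag{6}$$

The sum of the first two terms of $K_t$ is antisymmetric for the bilinear form and independent of $q$. The last term is symmetric and linear in $q$. Therefore
$$K_t^{Y^*}=-(K_t^Y)^\top.\tag{7}$$

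### Step 3. Particle cutoffs and the limit

Let
$$t_k=1+\tfrac12+\dots+\tfrac1k,\qquad\nu_k=2^{2^k},\qquad\Pi_k=\mathbf 1_{N\le\nu_k}.$$
For connected $\Sigma$ and $t_k\le t<t_{k+1}$, put $\hat K_t=\Pi_kK_t\Pi_k$. In general, let $\hat K_t$ be the sum of these operators over the components. Solve
$$\dot T_t=-T_t\hat K_t,\qquad T_1=1.$$
The operators $T_t$ are bounded, invertible and holomorphic in $(q,X)$. They factor as tensor products over the components.

By (6) and $t_k\le1+\log k$,
$$\int_1^{t_{k+1}}\|\hat K_t\|\,dt\le C\sum_{i\le k}\frac{t_{i+1}^{2d}}{i+1}\,\nu_i=o(\nu_k).$$
Thus
$$\|T_t^{\pm1}\|\le e^{o(\nu_k)}\qquad(t\le t_{k+1}).\tag{8}$$
By (7), $T_t^{Y^*}$ and $((T_t^Y)^{-1})^\top$ solve the same initial value problem. Hence
$$(T_t^Yu,\,T_t^{Y^*}v)=(u,v).\tag{9}$$

Suppose $(A,j)$ is $\delta$-tame from time $t_k$. For $i\ge k$ and $t_i<t<t_{i+1}$,
$$\partial_t(T_tu_t)=T_t(K_t-\hat K_t)u_t.$$
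The operator $K_t-\hat K_t$ vanishes on states with $N\le\nu_i-2$. By (6), (8) and Lemma 1(1), the norm of the right side is at most
$$Ce^{o(\nu_i)}t^{2d}\,\big\|(N+1)\mathbf 1_{N>\nu_i-2}\,u_t\big\|\le C\exp\big(o(\nu_i)+Ct^d-\tfrac12\epsilon\nu_i\big).$$
Since $t=O(\log (i+1))$, these bounds are summable in $i$. So the limit
$$\psi_Y(A,j):=\lim_{t\to\infty}T_tu_t(A,j)$$
exists, and
$$\|\psi_Y(A,j)-T_{t_k}u_{t_k}(A,j)\|\le Ce^{-c\nu_k}.\tag{10}$$
Here $C,c>0$ depend only on $\delta$, the auxiliary data, and bounds for $\|q\|$ and $\|X\|$.

The convergence is locally uniform in families, so $\psi$ is holomorphic. Its compatibility with conjugation and disjoint union is immediate from the construction.

### Step 4. Gluing

Let $R=A+A^\circ$ with $A\in\mathcal A(Y)$ and $A^\circ\in\mathcal A(Y^*)$. The terms containing $q$ cancel in $A_t+A^\circ_t$, so this sum equals $U_t^\top RU_t$. It is accretive for large $t$. Define
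$$\ell_Y(R)=\operatorname{tr}\operatorname{Log}(U_t^\top RU_t/2)-\operatorname{tr}X_t\qquad(t\text{ large}).$$
The right side is continuous in $t$, and its exponential is the constant $\det(e^{-X/2}Re^{-X/2}/2)$. So it is independent of large $t$.

The assertions about $\ell_Y$ in part 1 follow from this formula. Differentiating along the segment from $R'$ to $R$ gives $\ell_Y(R)-\ell_Y(R')=\ell(R,R')$.

In part 2, the off-diagonal block $B$ is trace class, so $A^\#\in\mathcal A(Y_1\sqcup Y_2)$. Let primes on $U,q$ denote the data of $Y_1\sqcup Y_2$. Passing to time $t$ replaces $R,B,A',j,j'$ by
$$U_t^\top RU_t,\quad U_t^\top BU'_t,\quad U_t'^\top(A'+q')U_t'-q_t',\quad U_t^\top j,\quad U_t'^\top j'.$$
The operation (4) therefore commutes with passing to time $t$, and $j\cdot R^{-1}j$ is unchanged. Lemma 1(4) now gives (5) with $u_t$ in place of $\psi$. Apply $T_t$ to every factor, use (9) on the contracted pair, and let $t\to\infty$. This proves (5).

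### Step 5. Density

Suppose $(w,\psi_Y(A,j))=0$ for one $A$ and all $j$. We show that $w=0$.

The identity of Lemma 1(3) holds for $u_t$, and hence for $\psi_Y$ by locally uniform convergence. So all iterated $A$-derivatives of $(w,\psi_Y(A,j))$ in directions $f\otimes f$ vanish at the given $A$. These directions span a dense subspace of the symmetric trace-class operators. By holomorphy and convexity,
$$(w,\psi_Y(A^\circ,j))=0\quad\text{for all }A^\circ\in\mathcal A(Y)\text{ and all }j.\tag{11}$$
Thus the closed span in part 3 is independent of $A$. Choosing $A$ block diagonal reduces the problem to connected $\Sigma$.

Let $k$ be large and $\tau=t_k$. Put $w_k=T_\tau^\top w$. For $\|f\|\le1$ consider
$$F_{k,f}(s)=\big(w_k,\ \Omega(A_\tau+s(1-A_\tau),f)\big).$$
By tameness, Lemma 1(1) and (8), there is a fixed convex complex neighbourhood $\mathcal O$ of $[0,1]$ on which $F_{k,f}$ is holomorphic and
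$$|F_{k,f}|\le e^{o(\nu_k)}.$$

Next put
$$A^s=A+s\,(U_\tau^{-1})^\top(1-A_\tau)U_\tau^{-1},\qquad j=(U_\tau^{-1})^\top f.$$
Then $(A^s)_\tau=A_\tau+s(1-A_\tau)$ and $j_\tau=f$. Also $\|A^s-A\|\le C|s|$ and $\|A^s-A\|_1\le C|s|\tau^d$. Hence there are $\eta,\delta'>0$, independent of $k$ and $f$, such that for $|s|\le\eta$ we have $A^s\in\mathcal A(Y)$ and $(A^s,j)$ is $\delta'$-tame from time $\tau$. We take $\eta$ small enough that this disc lies in $\mathcal O$.

By (10), (11) and $|\operatorname{tr}X_\tau|\le C\tau^d$,
$$|F_{k,f}(s)|\le e^{-c\nu_k+o(\nu_k)}\qquad(|s|\le\eta).$$
The two-constants theorem, applied on the complement of this disc in $\mathcal O$, gives $c'>0$ such that for large $k$
$$|(w_k,\Omega(1,f))|=|F_{k,f}(1)|\le e^{-c'\nu_k}\qquad(\|f\|\le1).$$

Let $w_{k,I}$ be the coefficients of $w_k$ in the basis $z^I/\sqrt{I!}$. Then
$$(w_k,\Omega(1,f))=e^{f\cdot f/4}\sum_Iw_{k,I}\frac{(f/\sqrt2)^I}{\sqrt{I!}}.$$
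Put $n=n(\tau)$. For $I$ supported in the first $n$ modes, Cauchy's estimates on the polydisc $|f_i|\le n^{-1/2}$ give
$$|w_{k,I}|\le e^{1/4}\sqrt{I!}\,(2n)^{|I|/2}e^{-c'\nu_k}.$$

Let $\Xi_k$ be the orthogonal projection onto the span of these monomials with $|I|\le\nu_{k-1}$. Its rank is at most $(n+1)^{\nu_{k-1}}$. Since $\nu_k=\nu_{k-1}^2$, we obtain
$$\|\Xi_kw_k\|\le e^{-c'\nu_k+o(\nu_k)}.$$

For $t<t_k$, the operator $\hat K_t$ commutes with $\Pi_{k-1}$. It also commutes with the projection onto the vacuum in all modes beyond the first $n$. So $\Xi_k=\Xi_k^\top$ commutes with $T_\tau$ and $T_\tau^\top$. By (8),
$$\|\Xi_kw\|=\|(T_\tau^\top)^{-1}\Xi_kw_k\|\le e^{-c'\nu_k+o(\nu_k)}\longrightarrow0.$$
But $\Xi_k\to1$ strongly, so $w=0$. ∎

## 5. The determinant anomaly depends only on the germ

Let $M=M_2\circ M_1$ be glued along $Y$. Let $R$ be the sum of the diagonal blocks of $A_{M_1}$ and $A_{M_2}$ at $\Sigma$.

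**Proposition 3.** The number
$$\kappa(Y)=L(M)-L(M_1)-L(M_2)-\ell_Y(R)$$
depends only on $Y$. It is additive over components and holomorphic in families. It satisfies $\kappa(Y^*)=\kappa(Y)$ and $\kappa(\bar Y)=\overline{\kappa(Y)}$.

*Proof.* It suffices to compare $M$ with a thin two-sided collar $M'=C_+\circ C_-$ inside it. The remaining properties then follow by computing $\kappa$ on $M'$. Primes will denote objects on $M'$, with functions extended by zero.

Take $\lambda$ as in (2). Let $G$ and $G^0$ be the Dirichlet inverses of $P+\lambda$ on $M$ and on $M_1\sqcup M_2$. Let $Ef\in H_0^1(M)$ equal $D^{-1/2}f$ on $\Sigma$ and solve $(P+\lambda)u=0$ elsewhere. Define $R_\lambda$ by $f\cdot R_\lambda f'=Q_\lambda(Ef,Ef')$, so that $R_0=R$.

These operators are holomorphic in $\lambda$. By (2), $R_\lambda$ is uniformly accretive, and $E:H_\Sigma\to H^1$ grows at most polynomially.

The decomposition $H_0^1(M)=H_0^1(M\setminus\Sigma)\oplus\operatorname{ran}E$ is $Q_\lambda$-orthogonal, and $\partial_\lambda E$ takes values in the first summand. Taking transposes on $M$ with respect to $\mathrm{vol}_g$, we get
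$$G-G^0=ER_\lambda^{-1}E^\top,\qquad\partial_\lambda R_\lambda=E^\top E.\tag{12}$$

Choose $\phi\in C_c^\infty(\operatorname{int}M')$ equal to $1$ near $\Sigma$. Then $E=\phi E'-G^0[P,\phi]E'$. The same formula with $G'^0$ in place of $G^0$ gives $E'$. Hence
$$E-E'=(G'^0-G^0)[P,\phi]E'.$$

Suppose $(P+\lambda)u=0$ on an open set $O$, and let $O'\Subset O$. Testing against $\rho^2\bar u$, for a cutoff $\rho$, gives
$$(1+|\lambda|)\|u\|^2_{L^2(O')}\le C\|u\|^2_{L^2(O)}.$$
Iterate this estimate, and use interior elliptic estimates together with $P^iu=(-\lambda)^iu$. Since $[P,\phi]$ is compactly supported in $\operatorname{int}M'\setminus\Sigma$, the operator $[P,\phi]E':H_\Sigma\to H^s(M)$ has norm $O(|\lambda|^{-\infty})$ for every $s$.

It follows that $E-E':H_\Sigma\to H^1(M)$ is trace class with rapidly decreasing trace norm. The same is then true of $R_\lambda-R'_\lambda$ and, by (12), of
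$$\Theta=G-G^0-G'+G'^0.$$
By Cauchy's estimates, $\vartheta(\lambda)=\operatorname{tr}\Theta$ and all its derivatives decrease rapidly on $[0,\infty)$.

Dropping the subscript $\lambda$, write
$$\Theta=(E-E')R^{-1}E^\top+E'(R^{-1}-R'^{-1})E^\top+E'R'^{-1}(E-E')^\top.$$
Each term has a trace-class factor. Cyclicity and (12) give
$$\vartheta=\operatorname{tr}\big(R^{-1}\partial_\lambda R-R'^{-1}\partial_\lambda R'\big)=\partial_\lambda\ell(R_\lambda,R'_\lambda).$$
For the last equality, put $F=R'^{-1}R$ and $B=R'^{-1}\partial_\lambda R'$. The operator inside the trace differs from $F^{-1}\partial_\lambda F$ by $F^{-1}[B,F-1]$, which has trace zero.

Finally, let $\zeta=\zeta_M-\zeta_{M_1}-\zeta_{M_2}-\zeta_{M'}+\zeta_{C_-}+\zeta_{C_+}$. By (3),
$$\zeta(s)=\frac{(-1)^{r-1}}{\Gamma(s)\Gamma(r-s)}\int_0^\infty\lambda^{r-1-s}\vartheta^{(r-1)}(\lambda)\,d\lambda,$$
and this integral converges for all $\operatorname{Re}s<r$. Integrating by parts and using $\ell(R_\lambda,R_\lambda')\to0$ gives
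$$-\zeta'(0)=-\int_0^\infty\vartheta\,d\lambda=\ell(R_0,R_0')=\ell_Y(R_0)-\ell_Y(R_0').$$
So $M$ and $M'$ give the same value of $\kappa$. ∎

## 6. Proof of the theorem

Set $Z(Y)=\mathcal F_\Sigma$ and
$$Z(M,J)=\exp\Big(-\tfrac12L(M)-\tfrac14\kappa(\partial M)+\tfrac12\int_MJ\,G_MJ\,\mathrm{vol}_g\Big)\ \psi_{\partial M}(A_M,E_M^\top J).\tag{13}$$
This is a vector in $\mathcal F_{\Sigma_0}\otimes\mathcal F_{\Sigma_1}$. The bilinear form turns it into a Hilbert–Schmidt operator $\mathcal F_{\Sigma_0}\to\mathcal F_{\Sigma_1}$. It depends only on the isometry class of the bordism with its source.

**(a) and (b).** Let $M=M_2\circ M_1$ be glued along $Y$, and let $J=J_1+J_2$. Apply the notation (4) to the pairs $(A_{M_i},E_{M_i}^\top J_i)$.

Consider a piecewise solution of $Pu=0$ with data $y$ on $\partial M$ and $x$ on $\Sigma$. It solves the equation across $\Sigma$ exactly when $Rx+By=0$. Therefore $A^\#=A_M$ and $j^\#=E_M^\top J$. Also $j=E^\top J$, so (12) at $\lambda=0$ gives
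$$\int J\,G_MJ\,\mathrm{vol}_g=\sum_{i=1}^2\int J_i\,G_{M_i}J_i\,\mathrm{vol}_g+j\cdot R^{-1}j.$$

By Proposition 3,
$$\tfrac12L(M_1)+\tfrac12L(M_2)+\tfrac14\kappa(\partial M_1)+\tfrac14\kappa(\partial M_2)+\tfrac12\ell_Y(R)=\tfrac12L(M)+\tfrac14\kappa(\partial M).$$
Formula (5) now gives $Z(M_2,J_2)Z(M_1,J_1)=Z(M,J)$.

Formula (13) is multiplicative under disjoint union and compatible with permutations of components. For closed $M$ it is the formula in (b).

Cutting off a collar writes any bordism with nonempty boundary as a composite of two bordisms. So $Z(M)$ is a product of two Hilbert–Schmidt operators, and is trace class.

If $M=M_2\circ M_1:Y\to Y$, then $\operatorname{tr}Z(M)$ is the full contraction of the two vectors (13). Regard $M_1$ as a bordism from $\emptyset$ and $M_2$ as a bordism to $\emptyset$. The gluing law identifies this contraction with the value of $Z$ on the closed manifold.

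**(c).** The vector (13) is holomorphic by (F1), (F2) and Propositions 2 and 3. Thus $Z(M)$ is holomorphic in Hilbert–Schmidt norm. Cutting off a fixed collar gives holomorphy in trace norm.

**(d).** Every ingredient of (13) commutes with conjugation. The bordisms $M$ and $M^*$ give the same vector, so $Z(M^*)=Z(M)^\top$. Hence $Z(\bar M^*)=Z(M)^\dagger$.

An isometry of germs that fixes $\Sigma$ pointwise changes none of $q$, $X$, $\kappa$ and $A_M$. Composing a boundary identification with such an isometry therefore leaves (13) unchanged. The last assertion of (d) now follows from (a).

**(e).** Suppose every component of $M$ meets $Y_0$. Let $B:H_{\Sigma_1}\to H_{\Sigma_0}$ be the off-diagonal block of $A_M$.

If $Bf=0$, then $u=E_M(0,f)$ vanishes on $\Sigma_0$, and $Q_0(u,v)=0$ for every $v\in H^1(M)$ vanishing on $\Sigma_1$. The extension of $u$ by zero across $\Sigma_0$ is then a weak solution of $Pu=0$, hence a smooth one. By (F3), $u=0$, so $f=0$. Thus $B$ is injective and $B^\top$ has dense range.

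Fix $A\in\mathcal A(Y_0)$. By (5), $Z(M)\psi_{Y_0}(A,j)$ is a nonzero multiple of
$$\psi_{Y_1}(A^\#,-B^\top R^{-1}j),$$
where $A^\#$ and $R$ do not depend on $j$. The second argument ranges over a dense subspace of $H_{\Sigma_1}$. By continuity of $\psi$ and Proposition 2(3), $Z(M)$ has dense range. Applying this to $M^*$ gives the injectivity statement.

In particular, all cylinders act injectively with dense range. This gives the assertions about $\check Z(Y)\to Z(Y)\to\hat Z(Y)$. ∎

**Naturality.** Let $\varphi:Y\to Y'$ be an isometry of co-oriented germs. Take $s<0$ small, and $s'<0$ sufficiently close to $0$. The region between $\varphi(\Sigma\times\{s\})$ and $\Sigma'\times\{s'\}$ is a bordism $Y_s\to Y'_{s'}$. By (a), these bordisms define a map $\check Z(Y)\to\check Z(Y')$. These maps respect composition and identities, so they are isomorphisms. The argument for $\hat Z$ is the same.

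The gluing proof only requires the auxiliary data $(\gamma,\varpi)$ to agree on the hypersurface being glued. We may therefore use different data at the two ends of these bordisms. This gives canonical isomorphisms between the spaces $\check Z(Y)$, and between the spaces $\hat Z(Y)$, obtained from different choices.

## References

[BFK] D. Burghelea, L. Friedlander, T. Kappeler, *Meyer–Vietoris type formula for determinants of elliptic differential operators*, J. Funct. Anal. 107 (1992), 34–65.

[BG] N. Barashkov, T. S. Gunaratnam, *The Markov property for $\varphi^4_3$ on the cylinder*, arXiv:2506.21466.

[GKRV] C. Guillarmou, A. Kupiainen, R. Rhodes, V. Vargas, *Segal's axioms and bootstrap for Liouville theory*, arXiv:2112.14859.

[Gl] J. Glimm, *Boson fields with the $:\!\Phi^4\!:$ interaction in three dimensions*, Comm. Math. Phys. 10 (1968), 1–47.

[Gr] G. Grubb, *Functional Calculus of Pseudodifferential Boundary Problems*, 2nd ed., Birkhäuser, 1996.

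[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators* III and IV, Springer, 1985.

[K] S. Kandel, *Functorial quantum field theory in the Riemannian setting*, arXiv:1502.07219.

[KMW] S. Kandel, P. Mnev, K. Wernli, *Two-dimensional perturbative scalar QFT and Atiyah–Segal gluing*, arXiv:1912.11202.

[KS] M. Kontsevich, G. Segal, *Wick rotation and the positivity of energy in quantum field theory*, Q. J. Math. 72 (2021); arXiv:2105.10161.

[L] J. Lin, *The Bayes principle and Segal axioms for $P(\phi)_2$, with application to periodic covers*, arXiv:2403.12804.

[P] D. Pickrell, *$P(\phi)_2$ quantum field theories and Segal's axioms*, Comm. Math. Phys. 280 (2008), 403–425.

[See] R. Seeley, *The resolvent of an elliptic boundary problem* and *Analytic extension of the trace associated with elliptic boundary problems*, Amer. J. Math. 91 (1969), 889–920 and 963–983.

[Seg] G. Segal, *The definition of conformal field theory*, in Topology, Geometry and Quantum Field Theory, Cambridge Univ. Press, 2004; and Stanford lecture notes, 1999.

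[W] R. Wedeen, *Volume-dependent field theories*, arXiv:2402.06691.
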